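# Recurrent sequences of Hadamard triples generate spectral measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dutkay, Haussermann and Lai proved that a constant sequence of Hadamard triples in $\mathbb R^d$ generates a spectral measure. We prove the same for every recurrent sequence, in every dimension, with varying matrices and digit sets and with no hypothesis on the zeros of the Fourier transform. It follows that compactly supported stationary random convolutions of Hadamard triples are almost surely spectral. We also prove the conjecture of Dutkay and Lai on common spectra of random convolutions, and extend the Lagarias–Wang lattice tiling theorem to recurrent sequences. A planar example shows that recurrence of words of bounded length is not enough, even after finitely many factors are discarded.

## 1. Introduction

Write $e(t)=e^{2\pi it}$. A probability measure $\mu$ on $\mathbb R^d$ is *spectral*, with *spectrum* $\Lambda$, if the functions $e(\lambda\cdot x)$, $\lambda\in\Lambda$, form an orthonormal basis of $L^2(\mu)$.

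A *Hadamard triple* $(R,B,L)$ consists of a nonsingular integer matrix $R$ and finite sets $B,L\subset\mathbb Z^d$ for which the matrix
$$(\#B)^{-1/2}\big(e(R^{-1}b\cdot \ell)\big)_{b\in B,\ \ell\in L}$$
is unitary. We always translate so that $0\in B\cap L$. With $\delta_A$ denoting the uniform measure on $A$, a sequence of triples generates the infinite convolution
$$\mu=\delta_{R_1^{-1}B_1}*\delta_{(R_2R_1)^{-1}B_2}*\delta_{(R_3R_2R_1)^{-1}B_3}*\cdots. \tag{1}$$

### Previous results

* **Constant sequences.** If the sequence is constant and $R$ is expanding, then $\mu$ is spectral. This is due to Łaba and Wang [ŁW] for $d=1$ and to Dutkay, Haussermann and Lai [DHL] for all $d$.
* **General sequences.** Their study was begun by Strichartz [S]. They need not give spectral measures [DL2, Example 1.8].
* **Random sequences on the line.** Li, Miao and Wang [LMW1, LMW2] proved almost sure spectrality for independent choices from a finite family. See [LMZ, MZ2] for further results on the line.
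* **Fixed $R$ and $L$.** Dutkay and Lai [DL2, Theorem 1.5] proved that almost all random convolutions have a common spectrum if $d=1$, or if all digit sets are complete residue systems. They conjectured that this holds in general [DL2, Conjecture 1.7].
* **Criteria in $\mathbb R^d$.** Li and Wang [LiW] and Miao and Zhao [MZ1], following [AFL], prove spectrality under an equi-positivity hypothesis. It holds, for instance, when a weak limit $\nu$ of the rescaled tails has empty periodic zero set $\{\xi:\widehat\nu(\xi+k)=0\ \forall k\in\mathbb Z^d\}$. These criteria produce spectra in $\mathbb Z^d$, so they exclude the hard case of [DHL], where no such spectrum exists.

### New results

Consider first a finite family $(R(i),B(i),L(i))$, $i\in I$, of Hadamard triples in $\mathbb R^d$. Call it *uniformly expanding* if $\|R(i_1)^{-1}\cdots R(i_n)^{-1}\|\le C\theta^n$ for some $C$ and $\theta<1$. This is automatic when all $R(i)$ equal one expanding matrix. Each $\omega\in I^{\mathbb N}$ gives a measure $\mu_\omega$ by (1). The sequence $\omega$ is *recurrent* if each of its initial words occurs in it infinitely often.

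**Theorem 1.** *For every uniformly expanding finite family of Hadamard triples in $\mathbb R^d$:*

1. *$\mu_\omega$ is spectral for every recurrent $\omega$.*
2. *There is a finite word $w$ such that $\mu_\omega$ is spectral whenever $w$ occurs infinitely often in $\omega$. In particular, if $\#I\ge2$, the set of $\omega$ with $\mu_\omega$ non-spectral has smaller Hausdorff dimension than $I^{\mathbb N}$.*

The main theorem of [DHL] is the case $\#I=1$. Our general theorem also allows infinitely many triples and random digit sets, and it has no expansion hypothesis.

A *letter* is a pair $(R,P)$, where $P$ is a finitely supported probability distribution on digit sets, such that for some $L$ the triple $(R,B,L)$ is Hadamard for every $B\in\operatorname{supp}P$. A point mass $P$ gives an ordinary Hadamard triple. For a sequence of letters $\mathcal S=(R_n,P_n)_{n\ge1}$ put
$$R_{m,n}=R_n\cdots R_{m+1},\qquad a_{m,n}=\max_{B\in\operatorname{supp}P_n}\operatorname{diam}(R_{m,n}^{-1}B),\qquad r_m=\sum_{n>m}a_{m,n}.$$
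We consider only sequences with $r_0<\infty$. Every $\beta=(B_n)\in\prod_n\operatorname{supp}P_n$ then gives a compactly supported measure $\mu_\beta$ by (1). "Almost every $\beta$" refers to $\bigotimes_nP_n$.

Write $\mathcal S_k\to\mathcal S$ if $r_0(\mathcal S_k)\to r_0(\mathcal S)$ and, for each $n$, the $n$-th letters of $\mathcal S_k$ and $\mathcal S$ agree for large $k$. Let $\sigma$ be the shift. We call $\mathcal S$ *recurrent* if $\sigma^{n_k}\mathcal S\to\mathcal S$ for some $n_k\to\infty$. We call it *complete* if, for all $n$, every $B\in\operatorname{supp}P_n$ is a complete residue system modulo $R_n\mathbb Z^d$.

**Theorem 2.** *If $\mathcal S$ is recurrent, there are an integer $q\geq1$ and a set $\Lambda\subset q^{-1}\mathbb Z^d$ that is a spectrum of $\mu_\beta$ for almost every $\beta$. If moreover $\mathcal S$ is complete and the sets $R_{0,n}^{-1}B$, $B\in\operatorname{supp}P_n$, together span $\mathbb R^d$, then $\Lambda$ can be taken to be a lattice containing $\mathbb Z^d$.*

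**Corollary 3.**

1. *Let $(R_n,B_n,L_n)$ be any stationary random sequence of Hadamard triples in $\mathbb R^d$ with $\sum_n\operatorname{diam}(R_{0,n}^{-1}B_n)<\infty$ almost surely. Then (1) is almost surely spectral.*
2. *(The Dutkay–Lai conjecture.) Let $R$ be expanding and let $(R,B(i),L)$, $i\in I$, be finitely many Hadamard triples in $\mathbb R^d$. For each Bernoulli measure on $I^{\mathbb N}$, a single set $\Lambda$ is a spectrum of almost every $\mu_\omega$.*
3. *For a recurrent sequence of Hadamard triples with $\#B_n=|\det R_n|$, the measure (1), unless it is carried by a hyperplane, is normalized Lebesgue measure on a compact set that tiles $\mathbb R^d$ by a sublattice of $\mathbb Z^d$.*

By [DL2, Theorem 1.4], part 2 also gives the formulation of the conjecture in terms of product spectra. For constant sequences, part 3 is the theorem of Lagarias and Wang [LW].

**Theorem 4.** *There are four Hadamard triples in $\mathbb R^2$, with the same $R$ and $L$, having the following property. For every $K$ there is a sequence $\omega$ in which every occurring word of length at most $K$ occurs infinitely often, and such that for every $m\ge0$ the measure $\mu_{\sigma^m\omega}$ has empty periodic zero set but is not spectral.*

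Some one-dimensional results go in other directions and are not covered here: product-form digit sets [AL], arbitrary extra powers of the bases [LMW2], and non-compact supports [LMZ].

**Method.** We treat the *complex* periodic zero set as an algebraic variety. A component count and a monodromy argument show that, for all late tails, its top-dimensional components are cosets of subtori. This lets us reduce a tail of the sequence, and recurrence transports the reduction back to the start. A longest chain of reductions therefore ends in pieces with empty zero sets. We do not use the theorems of [DHL] or [LW], nor the theorem of Cerveau, Conze and Raugi [CCR] on which both rest. Borrowed ideas are credited where they appear.

## 2. Systems and basis sets

Give $\Omega_\beta=\prod_nB_n$ the uniform product measure, and put
$$Y_t=\sum_{n\le t}R_{0,n}^{-1}b_n,\qquad X=\lim_{t\to\infty}Y_t.$$
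The limit is uniform. The law of $X$ is $\mu_\beta$, and its support $T_\beta=X(\Omega_\beta)$ has diameter at most $r_0$.

Call $\Lambda$ a *basis set* for $\mathcal S$ if $\{e(\lambda\cdot X)\}_{\lambda\in\Lambda}$ is an orthonormal basis of $L^2(\Omega_\beta)$ for almost every $\beta$. Since $f\mapsto f(X)$ is an isometry, a basis set is a spectrum of almost every $\mu_\beta$.

The digits of a Hadamard triple are distinct modulo $R\mathbb Z^d$. Any complete residue systems modulo $R\mathbb Z^d$ and $R^T\mathbb Z^d$ form a Hadamard triple with $R$.

When the letters of $\mathcal S_k$ converge to those of $\mathcal S$, the condition $r_0(\mathcal S_k)\to r_0(\mathcal S)$ is equivalent to
$$\lim_{j\to\infty}\limsup_{k\to\infty}\sum_{n>j}a_{0,n}(\mathcal S_k)=0. \tag{2}$$
Since $R_{m,n}^{-1}=R_{0,m}R_{0,n}^{-1}$, we have $a_{m,n}\le\|R_{0,m}\|a_{0,n}$. Thus all $r_m$ are finite, and $\mathcal S_k\to\mathcal S$ implies $r_m(\mathcal S_k)\to r_m(\mathcal S)$ for every $m$.

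A sequence $n_k\to\infty$ is a sequence of *good times* if $\sup_kr_{n_k}<\infty$ and $R_{0,n_k}^{-1}\to0$. A *system* is a sequence of letters that has good times. For systems, write
$$\mathcal S\rhd\mathcal S'\quad\text{if }\sigma^{n_k}\mathcal S\to\mathcal S'\text{ along some sequence of good times.}$$
Shifts of systems are systems, and $\mathcal S\rhd\mathcal S'$ implies $\sigma^m\mathcal S\rhd\mathcal S'$.

**Lemma 5.** *If $\mathcal S$ is a complete system, then every $T_\beta$ has Lebesgue measure $|T_\beta|\ge1$, and the functions $e(\lambda\cdot X)$, $\lambda\in\mathbb Z^d$, are orthonormal.*

*Proof.* The variable $Y_t$ is uniform on a set of representatives of $R_{0,t}^{-1}\mathbb Z^d/\mathbb Z^d$, and this set lies in $T_\beta$. So the closed set $T_\beta+\mathbb Z^d$ contains every $R_{0,t}^{-1}\mathbb Z^d$. Taking $t$ along good times shows that it is $\mathbb R^d$, whence $|T_\beta|\ge1$. If $\lambda\in\mathbb Z^d\setminus\{0\}$, then $\lambda\notin R_{0,t}^T\mathbb Z^d$ for a large good time $t$. Hence $e(\lambda\cdot Y_t)$ has mean zero, and by independence so does $e(\lambda\cdot X)$. ∎

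Use the convention $\widehat\mu(\xi)=\int e(\xi\cdot x)\,d\mu(x)$, and define
$$Z(\mathcal S)=\{\xi\in\mathbb C^d:\widehat{\mu_\beta}(\xi+k)=0\text{ for all }k\in\mathbb Z^d\text{ and all }\beta\}.$$
For real $\xi$ put $\Phi_{\mathcal S}(\xi)=\mathbb E_\beta|\widehat{\mu_\beta}(\xi)|^2$. The map $\beta\mapsto\widehat{\mu_\beta}(\xi)$ is continuous and $\bigotimes P_n$ has full support. So a real $\xi$ lies in $Z(\mathcal S)$ exactly when $\Phi_{\mathcal S}$ vanishes on $\xi+\mathbb Z^d$.

Replacing $X$ by $Y_j$ changes $\Phi_{\mathcal S}(\xi)$ by at most $4\pi|\xi|\sum_{n>j}a_{0,n}$. By (2),
$$\mathcal S_k\to\mathcal S\quad\Longrightarrow\quad\Phi_{\mathcal S_k}\to\Phi_{\mathcal S}\ \text{ locally uniformly}. \tag{3}$$

The next lemma is an averaged form of the equi-positivity argument of [S, DHL, AFL, LiW].

**Lemma 6.** *If $\mathcal S\rhd\mathcal S'$ and $Z(\mathcal S')$ has no real point, then $\mathcal S$ has a basis set in $\mathbb Z^d$. If $\mathcal S$ is complete, this set is $\mathbb Z^d$.*

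*Proof.* Let $n_k$ be the times realizing $\mathcal S\rhd\mathcal S'$, and put $\Phi_t=\Phi_{\sigma^t\mathcal S}$. By compactness of $[0,1]^d$ and (3), there is $\delta\in(0,1)$ such that, for all large $k$, every coset $\xi+\mathbb Z^d$ in $\mathbb R^d$ contains a point where $\Phi_{n_k}\ge\delta$.

Say that $\Lambda\subset\mathbb Z^d$ has *level $t$* if, for every $\beta$, the functions $e(\lambda\cdot Y_t)$, $\lambda\in\Lambda$, form an orthonormal basis of the functions of $b_1,\dots,b_t$. The functions $e(\lambda\cdot X)$ are then orthonormal too, by independence. Changing elements modulo $R_{0,t}^T\mathbb Z^d$ preserves the level. The set $\{0\}$ has level $0$.

If $\Lambda$ has level $t$, then $\Lambda+R_{0,t}^TL_{t+1}$ contains $\Lambda$ and has level $t+1$. Indeed,
$$e\big((\lambda+R_{0,t}^T\ell)\cdot Y_{t+1}\big)=e(\lambda\cdot Y_t)\,e(\lambda\cdot R_{0,t+1}^{-1}b_{t+1})\,e(\ell\cdot R_{t+1}^{-1}b_{t+1}).$$
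For distinct $\lambda$, orthogonality follows by summing over $b_1,\dots,b_t$. For equal $\lambda$ and distinct $\ell$, it follows by summing over $b_{t+1}$. The number of functions equals the dimension.

We construct increasing sets $\Lambda_i$, of increasing levels $t_i\in\{n_k\}$, with
$$\Phi_{t_i}(R_{0,t_i}^{-T}\lambda)\ge\delta\qquad(\lambda\in\Lambda_i). \tag{4}$$
Start from $\Lambda_0=\{0\}$. Given $\Lambda_{i-1}$, take $t_i$ so large that the inequality in (4) holds on this finite set. This is possible by (3), since $R_{0,n_k}^{-1}\to0$ and $\Phi_{\mathcal S'}(0)=1$. Extend $\Lambda_{i-1}$ to level $t_i$, and change each new element modulo $R_{0,t_i}^T\mathbb Z^d$ to obtain (4). Put $\Lambda=\bigcup_i\Lambda_i$.

Let $f$ be the indicator that finitely many initial digits take prescribed values. For $\lambda\in\Lambda$ put
$$c(\lambda)=\mathbb E_\beta|\langle f,e(\lambda\cdot X)\rangle|^2,\qquad c_i(\lambda)=\mathbf 1_{\Lambda_i}(\lambda)\,\mathbb E_\beta|\langle f,e(\lambda\cdot Y_{t_i})\rangle|^2.$$
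Then $c_i\to c$ pointwise, and $c$ is summable by Bessel's inequality. For large $i$ we have $\sum_\lambda c_i(\lambda)=\mathbb E_\beta\|f\|^2$, and independence gives
$$c(\lambda)=c_i(\lambda)\,\Phi_{t_i}(R_{0,t_i}^{-T}\lambda)\qquad(\lambda\in\Lambda_i).$$
Thus $c_i\le c/\delta$, and dominated convergence gives $\sum_\lambda c(\lambda)=\mathbb E_\beta\|f\|^2$. So Bessel's inequality for $f$ is an equality for almost every $\beta$. There are countably many such $f$, and they span a dense subspace of each $L^2(\Omega_\beta)$. Hence $\Lambda$ is a basis set. The last assertion follows from Lemma 5. ∎

## 3. Reductions

We define two operations on a system $\mathcal S$, both called *reductions*. They are time-dependent versions of the quasi-product form and the change of lattice in [LW, DHL].

**Splitting.** The data are rational subspaces $U_n\subset\mathbb R^d$, $n\ge0$, of a common dimension $s$ with $0<s<d$. With $G_n=U_n\cap\mathbb Z^d$, we require:

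* **(S1)** $U_n=R_nU_{n-1}$.
* **(S2)** For $B\in\operatorname{supp}P_n$ and $b\in B$, the set $(B-b)\cap G_n$ is a complete set of representatives of $G_n/R_nG_{n-1}$.
* **(S3)** $U_n$ is spanned by integer vectors of length at most $r_n$.

Choose $Q_n\in GL_d(\mathbb Z)$ taking $U_n$ to $\{0\}\times\mathbb R^s$, by a fixed rule depending only on the subspace. Replace $(R_n,B,L_n)$ by the Hadamard triple $(Q_nR_nQ_{n-1}^{-1},\,Q_nB,\,Q_{n-1}^{-T}L_n)$. In these coordinates,
$$R_n=\begin{pmatrix}R_n^{(1)}&0\\ *&R_n^{(2)}\end{pmatrix},\qquad B=\bigcup_{u\in B^{(1)}}\{u\}\times\big(c(B,u)+F(B,u)\big).$$
Here $c(B,u)$ is the lexicographically least point of the fibre over $u$, and $F(B,u)\ni0$ is a complete residue system modulo $R_n^{(2)}\mathbb Z^s$. There are two outputs:

* the *base*, with matrices $R^{(1)}_n$ and random digit sets $B^{(1)}$, where $B\sim P_n$;
* the *fibre*, with matrices $R^{(2)}_n$ and random digit sets $F(B,u)$, where $B\sim P_n$ and $u$ is uniform in $B^{(1)}$.

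The fibre is complete, so it consists of letters. For the base, note that $N=\#B^{(1)}=\#L_n/|\det R_n^{(2)}|$ does not depend on $B$. By pigeonhole, some $N$ elements of $L_n$ have second components congruent modulo $(R_n^{(2)})^T\mathbb Z^s$. After a translation of $L_n$ and changes modulo $R_n^T\mathbb Z^d$, they have the form $(\ell,0)$. The corresponding functions $e(\ell\cdot(R_n^{(1)})^{-1}u)$ are orthogonal on $B$. All fibres have equal size, so they are orthogonal on $B^{(1)}$. These $N$ vectors $\ell$ therefore form a Hadamard triple with $R^{(1)}_n$ and every $B^{(1)}$.

**Rescaling.** Here $\mathcal S$ must be complete. The data are subgroups $H_n\subset\mathbb Z^d$, $n\ge0$, of a common finite index $q\ge2$, with
$$R_nH_{n-1}\subset H_n,\qquad B\subset H_n\quad(B\in\operatorname{supp}P_n).$$
Since $[H_n:R_nH_{n-1}]=|\det R_n|$, each $B$ is a complete set of representatives of $H_n/R_nH_{n-1}$. Choose a rational matrix $Q_n$ with $Q_nH_n=\mathbb Z^d$, by a fixed rule depending only on the subgroup. The single output has matrices $Q_nR_nQ_{n-1}^{-1}$ and digit sets $Q_nB$. It is complete.

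For either reduction, every output $\mathcal T$ satisfies
$$a_{m,n}(\mathcal T)\le\|Q_m\|\,a_{m,n}(\mathcal S),\qquad\|R_{0,n}(\mathcal T)^{-1}\|\le\|Q_0\|\,\|R_{0,n}(\mathcal S)^{-1}\|\,\|Q_n^{-1}\|. \tag{5}$$
Along good times the $Q_n$ lie in a finite set, by (S3) or because the index is constant. Hence good times for $\mathcal S$ are good times for $\mathcal T$, and $\mathcal T$ is a system. Outputs of complete systems are complete. A reduction of $\mathcal S$ gives one of $\sigma^m\mathcal S$, with shifted outputs.

**Lemma 7.** *If the base and fibre of a splitting have basis sets $\Lambda_1,\Lambda_2$, then $Q_0^T(\Lambda_1\times\Lambda_2)$ is a basis set for $\mathcal S$. If the output of a rescaling has a basis set $\Lambda$, then $Q_0^T\Lambda$ is one for $\mathcal S$.*

*Proof.* The change of coordinates replaces $X$ by $Q_0X$, which proves the second statement. For the first we argue fibrewise, as in [DJ].

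Work in the new coordinates and write $b_n=(u_n,c(B_n,u_n)+f_n)$. Then
$$X=\big(X_1(u),\ g(\beta,u)+X_2(f)\big),$$
where $X_1,X_2$ are the sums for the base and the fibre, and $g$ does not depend on $f=(f_n)$. Given $\beta$, the sequence $u$ is uniform on $\prod B_n^{(1)}$. Given also $u$, the sequence $f$ is uniform on $\prod F(B_n,u_n)$.

The sets $F(B_n,u_n)$ are independent, with the laws that define the fibre system. By Fubini's theorem, almost every $\beta$ has two properties:

* the functions $e(\lambda_1\cdot X_1)$ form an orthonormal basis in the variable $u$;
* for almost every $u$, the functions $e(\lambda_2\cdot(g+X_2))$ form an orthonormal basis in the variable $f$.

Their products are orthonormal. Suppose $h$ is orthogonal to all the products. Each fibrewise Fourier coefficient of $h$ is an $L^2$ function of $u$ orthogonal to the first basis, so it vanishes almost everywhere. Hence $h=0$. ∎

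A *chain of length $t$* for $\mathcal S$ starts from the list $(\mathcal S)$ and, $t$ times, replaces one member by the outputs of a reduction of that member. The members of the final list are its *pieces*.

**Lemma 8.** *The chains for a given system have bounded length.*

*Proof.* For a complete system put $v=\sup_\beta|T_\beta|$. Then $1\le v<\infty$ by Lemma 5, and a rescaling of index $q$ divides $v$ by $q$.

Each system has only finitely many reductions. A splitting is determined by $U_0$, for which (S3) leaves finitely many choices. A rescaling is determined by $H_0$, because $H_n=B+R_nH_{n-1}$, and $H_0$ has index at most $v$.

There is no infinite chain. A chain contains at most $d-1$ splittings, and each rescaling at least halves the value of $v$ of the member concerned. König's lemma finishes the proof. ∎

**Lemma 9.**

1. *Let $\mathcal S_k\to\mathcal S$ be systems, each $\mathcal S_k$ with a given chain of length $t$. Along a subsequence, the pieces converge to the pieces of a chain of length $t$ for $\mathcal S$.*
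2. *If $\mathcal S\rhd\mathcal S'$, then every chain for $\mathcal S$, with pieces $\mathcal T_i$, gives a chain of the same length for $\mathcal S'$, with pieces $\mathcal T_i'$ such that $\mathcal T_i\rhd\mathcal T_i'$.*

*Proof.* For part 1 it suffices, by induction, to treat one reduction. Pass to a subsequence on which its type is fixed, and so is the dimension $s$ or the index $q$. The latter is possible because $q\le v(\mathcal S_k)$, which is bounded in terms of $r_0(\mathcal S_k)$.

For each $n$, the datum $U_n$ or $H_n$ now ranges over a finite set, since $r_n(\mathcal S_k)\to r_n(\mathcal S)$. By a diagonal argument, assume it is eventually constant for each $n$. The limiting data define a reduction of $\mathcal S$. Condition (S3) passes to the limit because the lengths of integer vectors form a discrete set. Each of the other conditions involves only one letter and two consecutive data. The letters of the outputs converge, and (2) and (5) show that the outputs converge.

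For part 2, shift the chain by the times $n_k$ realizing $\mathcal S\rhd\mathcal S'$ and apply part 1. These times are good for every piece. ∎

## 4. A nonempty zero set forces a reduction

**Proposition 10.** *If $\mathcal S$ is a system and $Z(\mathcal S)\ne\emptyset$, then $\sigma^m\mathcal S$ has a reduction for some $m$.*

Identify $\mathbb G=\mathbb C^d/\mathbb Z^d$ with the algebraic torus $(\mathbb C^*)^d$ through $z_j=e(\xi_j)$. We use the following standard facts.

* The number of irreducible components of a set defined by polynomials of degree at most $D$ in $d$ variables is bounded in terms of $d$ and $D$ (Bézout's inequality [H]).
* The smooth locus of an irreducible complex variety is connected. Any two points of the variety lie on an irreducible curve in it [M, §6].
* A nonsingular integer matrix acts on $\mathbb G$ as a finite unramified covering. It takes irreducible closed subvarieties to irreducible closed subvarieties of the same dimension.
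* If $W\subset\mathbb C^d$ is spanned by integer vectors, its image $\overline W\subset\mathbb G$ is irreducible of dimension $\dim W$. It is defined by the equations $e(g\cdot\xi)=1$, $g\in\mathbb Z^d\cap W^\perp$.

*Proof.* Put $S_n=R_n^T$ and $m_B=\widehat{\delta_B}$. Let $Z_n\subset\mathbb G$ be the image of $Z(\sigma^n\mathcal S)$. Note that $0\notin Z_n$.

**Step 1. $Z_n$ is defined by Laurent polynomials, each with an exponent set of diameter at most $r_n$.**

Let $\nu$ be one of the measures generated by $\sigma^n\mathcal S$. For Borel sets $E\subset[0,1)^d$ put
$$\tau_\xi(E)=\sum_{j\in\mathbb Z^d}\nu(E+j)\,e(j\cdot\xi). \tag{6}$$
The numbers $\widehat\nu(\xi+k)$, $k\in\mathbb Z^d$, are the Fourier coefficients of the measure $e(\xi\cdot x)\,d\tau_\xi(x)$ on $[0,1)^d$. They all vanish exactly when $\tau_\xi=0$.

Partition $[0,1)^d$ into finitely many Borel cells according to the set $\{j:x+j\in\operatorname{supp}\nu\}$, which has diameter at most $r_n$. The polynomials (6), for all $\nu$ and all $E$ contained in a cell, define $Z_n$. We call them the *defining polynomials*.

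**Step 2. The top-dimensional components stabilize.**

Suppose $\nu'$ is generated by $\sigma^{n-1}\mathcal S$, with first digit set $B$ and rescaled tail $\nu$. Then $\widehat{\nu'}(S_n(\eta+k))=m_B(\eta)\,\widehat\nu(\eta+k)$ for $k\in\mathbb Z^d$. Therefore
$$S_n\eta\in Z_{n-1}\ \text{ and }\ m_B(\eta)\ne0\text{ for some }B\in\operatorname{supp}P_n\quad\Longrightarrow\quad\eta\in Z_n. \tag{7}$$
The elements $\zeta$ of $\ker S_n\subset\mathbb G$ give all the characters $g\mapsto e(g\cdot\zeta)$ of $\mathbb Z^d/R_n\mathbb Z^d$. The only digit of $B$ in $R_n\mathbb Z^d$ is $0$, so
$$\sum_{\zeta\in\ker S_n}m_B(\eta+\zeta)=|\det R_n|/\#B\ne0.$$
With (7), this gives $Z_{n-1}\subset S_nZ_n$.

Thus every $Z_n$ is nonempty, and $\dim Z_n$ is nondecreasing. It is eventually equal to some $p<d$. From then on, each $p$-dimensional component of $Z_{n-1}$ is the image of a $p$-dimensional component of $Z_n$. The number of such components is therefore nondecreasing. By Step 1 and Bézout's inequality it is bounded along good times, so it is eventually constant.

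Hence there is $m$ such that, for $n>m$, each $p$-dimensional component of $Z_{n-1}$ is the image of exactly one $p$-dimensional component of $Z_n$. Choose such components $V_n$, $n\ge m$, with $S_nV_n=V_{n-1}$. For $n>m$ and $\zeta\in\ker S_n$ we have
$$V_n+\zeta\ne V_n\quad\Longrightarrow\quad m_B=0\text{ on }V_n+\zeta\text{ for all }B\in\operatorname{supp}P_n. \tag{8}$$
Otherwise (7) would put a dense open subset of $V_n+\zeta$, and hence all of it, inside $Z_n$. This would be a second component with image $V_{n-1}$.

**Step 3. Each $V_n$ is a coset of a subtorus.**

Fix $n\ge m$. Let $V=V_n$, let $V^\circ$ be its smooth locus, and fix $\xi\in V^\circ$. Let $\Pi$ be the image of $\pi_1(V^\circ,\xi)$ in $\pi_1(\mathbb G)=\mathbb Z^d$. Take a basis $v_1,\dots,v_h$ of $\Pi$, and let $W$ be its complex span.

*We first show that $V\subset\xi+\overline W$.* Let $g\in\mathbb Z^d\cap W^\perp$. The nowhere vanishing function $z^g$ has winding number zero along every loop in $V^\circ$. Suppose it is not constant on $V$. Then it is nonconstant on some irreducible curve in $V$ that meets $V^\circ$, so it has a zero on the smooth projective model of that curve. A small circle around this zero maps into $V^\circ$, and $z^g$ has nonzero winding number along it. This contradiction shows that every such $z^g$ is constant on $V$, which gives the inclusion.

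*We next show that $h\le p$.* Choose a good time $t>n$ so large that the real vectors $w_i=R_{n,t}^{-T}v_i$ satisfy $r_t|w_i|<1$. Let $\varphi$ be the covering of $\mathbb G$ given by $R_{n,t}^T=S_{n+1}\cdots S_t$, and choose $\eta\in V_t$ with $\varphi(\eta)=\xi$.

The variety $V_t$ is an irreducible component of $\varphi^{-1}(V)$, whose smooth locus is $\varphi^{-1}(V^\circ)$. Distinct components do not meet at smooth points. So a loop in $V^\circ$ based at $\xi$ lifts, starting from $\eta$, to a path in $V_t$. Considering the endpoints of these lifts, we get
$$\eta+\mathbb Zw_1+\dots+\mathbb Zw_h\subset V_t\subset Z_t.$$

Let $f(\xi)=\sum_jc_je(j\cdot\xi)$ be a defining polynomial of $Z_t$. The function $y\mapsto f(\eta+\sum_iy_iw_i)$ is an exponential sum with frequencies $(j\cdot w_i)_{i\le h}$, and it vanishes on $\mathbb Z^h$. Any two frequencies differ by less than $1$ in each coordinate, so distinct frequencies give distinct characters of $\mathbb Z^h$. By independence of characters, the total coefficient of each frequency is zero. The function therefore vanishes on all of $\mathbb C^h$.

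Thus $Z_t$ contains a coset of an $h$-dimensional subtorus, and $h\le\dim Z_t=p$. Since $\dim V=p$, it follows that $V=\xi+\overline W$.

Write $V_n=\eta_n+\overline{W_n}$, and put $U_n=\mathbb R^d\cap W_n^\perp$ and $G_n=U_n\cap\mathbb Z^d$. These subspaces are rational of dimension $d-p$. Since $S_nW_n=W_{n-1}$, they satisfy (S1).

**Step 4. Conditions (S2) and (S3) hold.**

By independence of exponentials, a sum $\sum_jc_je(j\cdot\xi)$ vanishes on $\eta+\overline{W_n}$ exactly when its partial sum over each class of exponents modulo $U_n$ vanishes at $\eta$. The same holds for any rational subspace and its annihilator.

Let $U'\subset U_n$ be spanned by the vectors of $G_n$ of length at most $r_n$, and let $W'\supset W_n$ be its annihilator. For a defining polynomial of $Z_n$, the classes of exponents modulo $U_n$ and modulo $U'$ coincide. Hence $\eta_n+\overline{W'}\subset Z_n$. Since $\dim Z_n=p$, we get $U'=U_n$, which is (S3).

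For (S2) we use the finite Fourier argument of [LW] and [DHL, §7]. Let $n>m$, $B\in\operatorname{supp}P_n$, $b\in B$ and $F=(B-b)\cap G_n$. By (S1), $G_n\cap R_n\mathbb Z^d=R_nG_{n-1}$. So $\Gamma=G_n/R_nG_{n-1}$ is a subgroup of $\mathbb Z^d/R_n\mathbb Z^d$, and $F$ injects into $\Gamma$.

A nontrivial character $\chi$ of $\Gamma$ is the restriction of the character given by some $\zeta\in\ker S_n$. Then $\zeta\notin\overline{W_n}$, so (8) applies and gives
$$\sum_{g\in F}e(g\cdot\eta_n)\chi(g)=0.$$
Consider the function on $\Gamma$ that equals $e(g\cdot\eta_n)$ at the class of $g\in F$ and is zero elsewhere. All its nontrivial Fourier coefficients vanish, so it is constant. Its value at $0$ is $1$. This proves (S2), and also
$$e(g\cdot\eta_n)=1\qquad(g\in F). \tag{9}$$

**Step 5. Conclusion.**

If $p>0$, then $(U_n)_{n\ge m}$ is a splitting of $\sigma^m\mathcal S$.

If $p=0$, then $U_n=\mathbb R^d$, so $\sigma^m\mathcal S$ is complete by (S2). Put
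$$H_n=\{g\in\mathbb Z^d:e(g\cdot\eta_n)=1\}.$$
This subgroup is proper because $\eta_n\ne0$ in $\mathbb G$. For $n>m$ it contains every $B\in\operatorname{supp}P_n$, by (9) with $b=0$.

Since $S_n\eta_n=\eta_{n-1}$, the matrix $R_n$ induces an injection $\mathbb Z^d/H_{n-1}\to\mathbb Z^d/H_n$. It is surjective because $H_n$ contains a complete residue system modulo $R_n\mathbb Z^d$. Hence all $H_n$ have the same rank and index, and $R_n$ maps the span of $H_{n-1}$ onto the span of $H_n$.

The span of $H_m$ therefore contains all the sets $R_{m,n}^{-1}B$, and so it contains the supports of the measures generated by $\sigma^m\mathcal S$. These have positive volume by Lemma 5. Thus the index is finite, and $(H_n)_{n\ge m}$ is a rescaling. ∎

## 5. Proofs of Theorems 1 and 2 and Corollary 3

**Lemma 11.** *Suppose $\mathcal S\rhd\mathcal S$. Then every piece $\mathcal T$ of a chain of maximal length for $\mathcal S$ has $Z(\mathcal T)=\emptyset$.*

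*Proof.* Let $t^*$ be the maximal length, which is finite by Lemma 8. If $Z(\mathcal T)\ne\emptyset$, then some $\sigma^m\mathcal T$ has a reduction, by Proposition 10. Shift the chain by $m$ and append this reduction. The result is a chain of length $t^*+1$ for $\sigma^m\mathcal S$. Since $\sigma^m\mathcal S\rhd\mathcal S$, Lemma 9 gives a chain of length $t^*+1$ for $\mathcal S$, a contradiction. ∎

**Proof of Theorem 2.** Let $\sigma^{n_k}\mathcal S\to\mathcal S$. We first reduce to the case where the digits span $\mathbb R^d$.

Let $E_m$ be the rational subspace spanned by the sets $R_{m,n}^{-1}B$ with $n>m$ and $B\in\operatorname{supp}P_n$. Since $R_n^{-1}E_n\subset E_{n-1}$, the dimensions are nonincreasing. Finitely many initial letters suffice to span $E_0$, so $E_{n_k}\supset E_0$ for large $k$. Hence the dimension is constant. It follows that $E_n=R_nE_{n-1}$, that $E_n$ contains the digit sets at time $n$, and that $E_{n_k}=E_0$ for large $k$.

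If $E_0=0$, then $\mu_\beta=\delta_0$ and we are done. Otherwise identify $E_n\cap\mathbb Z^d$ with $\mathbb Z^{d'}$, using a basis that depends only on the subspace. Restrict $R_n$ to $E_{n-1}$, and view the elements of $L_n$ as integer functionals on $E_{n-1}\cap\mathbb Z^d$. The Hadamard matrices are unchanged, and the new sequence is recurrent along $n_k$ by (2). Every integer functional on $E_0\cap\mathbb Z^d$ extends to $\mathbb Z^d$, so a spectrum in $q^{-1}\mathbb Z^{d'}$ lifts to one in $q^{-1}\mathbb Z^d$. We may thus assume $E_0=\mathbb R^d$.

Now $\mathbb R^d$ has a basis of vectors $v=R_{0,j}^{-1}b$, with $b$ a digit at time $j$. For large $k$, $b$ is also a digit at time $n_k+j$, and
$$|R_{0,n_k}^{-1}v|=|R_{0,n_k+j}^{-1}b|\le a_{0,n_k+j}\to0.$$
So the $n_k$ are good times, and $\mathcal S\rhd\mathcal S$.

Take a chain of maximal length, with pieces $\mathcal T_i$. By Lemma 9 there is another chain of maximal length for $\mathcal S$, with pieces $\mathcal T_i'$ such that $\mathcal T_i\rhd\mathcal T_i'$. By Lemma 11, $Z(\mathcal T_i')=\emptyset$. By Lemma 6, each $\mathcal T_i$ has an integer basis set. Applying Lemma 7 backwards along the chain gives a basis set for $\mathcal S$ in $q^{-1}\mathbb Z^d$, for some $q$.

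If $\mathcal S$ is complete, so are the pieces, and their basis sets are the full integer lattices. Both operations in Lemma 7 preserve the property of being a lattice that contains the integer lattice. ∎

**Proof of Theorem 1.** By uniform expansion, each $\omega$ defines a system for which every sequence $n_k\to\infty$ is good. Convergence in $I^{\mathbb N}$ implies convergence of the systems. Part 1 thus follows from Theorem 2.

For part 2, fix a sequence $\omega^*$ containing every finite word. Then $\omega^*\rhd\omega$ for every $\omega$, including $\omega^*$ itself. Let $t^*$ be the maximal chain length for $\omega^*$. By Lemma 9, every $\omega$ has a chain of length $t^*$.

Let $w_k$ be the initial word of $\omega^*$ of length $k$, and suppose no $w_k$ has the required property. Then for each $k$ there is a sequence $\omega^k$ that contains $w_k$ infinitely often and whose measure is not spectral. By compactness, $\omega^k\rhd\vartheta^k$ for some sequence $\vartheta^k$ beginning with $w_k$.

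Transfer a chain of length $t^*$ from $\omega^k$ to $\vartheta^k$ by Lemma 9. By Lemmas 6 and 7, some piece $\mathcal T_k$ of the transferred chain has a real point $\xi_k\in Z(\mathcal T_k)$. We may take $\xi_k$ in the unit cube.

Now $\vartheta^k\to\omega^*$. Along a subsequence, $\xi_k\to\xi$ and $\mathcal T_k\to\mathcal T$, where $\mathcal T$ is a piece of a chain of length $t^*$ for $\omega^*$. By (3), $\xi\in Z(\mathcal T)$. This contradicts Lemma 11, so some $w=w_k$ works.

At most $((\#I)^k-1)^n$ words of length $kn$ avoid $w$. Every exceptional sequence has a tail avoiding $w$, which gives the dimension statement. ∎

**Proof of Corollary 3.** For part 1, our notion of convergence comes from a separable metric, with the usual Borel sets, on the shift-invariant set of sequences with $r_0<\infty$. By Poincaré's recurrence theorem almost every sequence is recurrent, and Theorem 2 applies to it.

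For part 2, apply Theorem 2 to the constant sequence with letter $(R,P)$, where $P$ is the law of the digit set.

For part 3, let $T_n$ be the support of the measure generated by $\sigma^n\mathcal S$. From $T_{n-1}=R_n^{-1}(B_n+T_n)$ we get $|T_{n-1}|\le|T_n|$. By recurrence, $T_{n_k}\to T_0$ in the Hausdorff metric, so $\limsup_k|T_{n_k}|\le|T_0|$. Hence all $|T_n|$ are equal. They are positive by Lemma 5, since the proof of Theorem 2 shows that $\mathcal S$ is a system.

The sets $R_n^{-1}(b+T_n)$, $b\in B_n$, therefore overlap only in null sets. So normalized Lebesgue measure on $T_0$ is the convolution of the law of $Y_n$ with normalized Lebesgue measure on $R_{0,n}^{-1}T_n$. Letting $n\to\infty$ shows that it equals $\mu$. By Theorem 2 it has a lattice spectrum containing $\mathbb Z^d$. By Fuglede's theorem [F], a set with a lattice spectrum tiles by the dual lattice. ∎

## 6. Proof of Theorem 4

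Take $R=2\,\mathrm{Id}$, $L=\{0,1\}^2$, and
$$A=\{(0,0),(0,3),(1,-1),(1,2)\},\qquad C=\{0,1\}\times\{0,3\}.$$
Let $A'$ and $C'$ be obtained by swapping the coordinates. All four sets are complete residue systems modulo $2\mathbb Z^2$. Choose even integers $\max(K,6)\le h_1<h_2<\cdots$, and let
$$\omega=(B_n)=(CA^{h_1})(C'A'^{\,h_2})(CA^{h_3})(C'A'^{\,h_4})\cdots.$$
An occurring word of length at most $K$ contains at most one of the letters $C,C'$, and so it occurs infinitely often.

Fix $m$. Put $X_n=\sum_{i>n}2^{n-i}b_i\in[-1,3]^2$, and write $X_n=x_n+j_n$ with $x_n\in[0,1)^2$ and $j_n\in J=\{-1,\dots,3\}^2$. By Lemma 5, $x_m$ is uniform. So the law $\mu_{\sigma^m\omega}$ of $X_m$ has the density
$$f(x+j)=\mathbb P(j_m=j\mid x_m=x)\le1.$$
Write $2x_{n-1}=\varepsilon_n+x_n$, so that the $\varepsilon_n\in\{0,1\}^2$, $n>m$, are the binary digits of $x_m$. Then
$$j_{n-1}=(j_n+b_n-\varepsilon_n)/2,$$
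where $b_n$ is the unique digit of $B_n$ that makes the right side integral. Thus each value of $\varepsilon_n$ defines a map $J\to J$, and these maps are applied as $\omega$ is read from right to left.

The difference $\Delta\in[-4,4]^2$ of two states changes to $(\Delta+b-b')/2$, where $b-b'\equiv\Delta\pmod 2$. As $\varepsilon_n$ runs through its four values, $b$ runs through $B_n$. Under $A$ or $C$:

* $\Delta_1$ becomes $\Delta_1/2$ if it is even. If it is odd, it becomes $(\Delta_1\pm1)/2$, each sign arising from two values of $\varepsilon_n$.
* If $\Delta_1=0$, then $\Delta_2$ becomes $\Delta_2/2$ if it is even. If it is odd, it becomes $(\Delta_2\pm3)/2$, and both signs are available.

**The density equals $1$ on a square.** While reading a block $CA^h$, we can choose the $\varepsilon_n$ so that $\Delta_1=0$ after three steps and $\Delta\in\{0,\pm(0,1)\}$ from the fifth step on.

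The next block to the left is $C'A'^{\,h'}$, with $h'$ even. Under $A'$, the digit differences $(2,1)$ and $(-1,1)$ give the moves $(0,1)\to(1,1)\to(0,1)$. Under $C'$, the difference $(0,-1)$ gives $(0,1)\to0$. The case $-(0,1)$ is symmetric. So any prescribed pair of states can be merged within these two blocks.

Using $24$ such pairs of blocks, we find a word $\varepsilon_{m+1},\dots,\varepsilon_n$ that maps all $25$ states to a single state $j^*$. Hence $f=1$ almost everywhere on $E+j^*$, for a dyadic square $E$. For this $E$, the polynomial (6) is a nonzero monomial. So the periodic zero set is empty.

**The density is not an indicator function.** Let $n>m$ be the last position of a block. Start there from the states $(0,0)$ and $(0,1)$, and use independent uniform $\varepsilon_i$.

The condition $\Delta_1+\Delta_2\not\equiv0\pmod3$ is preserved by $A$ and $A'$, since all their digits have coordinate sum divisible by $3$. It is preserved by $C$ when $\Delta_1=0$, and by $C'$ when $\Delta_2=0$. Each letter $A$ halves $\mathbb E|\Delta_1|$, and each $A'$ halves $\mathbb E|\Delta_2|$. So the two states merge by time $m$ with probability at most
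$$\alpha=\sum_i4\cdot2^{-h_i}<1.$$

Let $f_n$ be the density obtained for $X_m$ when $X_n$ is replaced by an independent uniform point of $[0,1)\times[0,2)$. In this model $\varepsilon_i\equiv j_i+b_i\pmod2$, so $\varepsilon_{m+1},\dots,\varepsilon_n$ are independent, uniform, and independent of $(x_n,j_n)$. Given $x_m$, the state $j_m$ is therefore the image of $(0,0)$ or of $(0,1)$, with equal probability. Hence
$$\int f_n^2=\tfrac12+\tfrac12\,\mathbb P(\text{the two states merge})\le\tfrac{1+\alpha}2.$$
The measures $f_n\,dx$ converge weakly to $f\,dx$, so $\int f^2\le(1+\alpha)/2<1=\int f$. Thus, for some $\gamma>0$, the set $\{\gamma\le f\le1-\gamma\}$ has positive measure.

**The measure is not spectral.** This now follows from the uniformity theorem of [DL1], and we include the short argument. If $\Lambda$ were a spectrum, Parseval's identity for $\mathbf 1_D/f$ would give
$$\sum_{\lambda\in\Lambda}|\widehat{\mathbf 1_D}(\lambda)|^2=\int_D\frac{dx}{f(x)}\qquad\text{for every Borel set }D\subset\{f\ge\gamma\}.$$
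There is a set $D\subset\{f=1\}$ of positive measure with a translate contained in $\{\gamma\le f\le1-\gamma\}$. The left side is the same for $D$ and its translate, but the right side is not. This contradiction proves the theorem. ∎
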